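# Equistable graphs: recognition, perfection and substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is equistable if its maximal stable sets are exactly the 0–1 solutions of one linear equation with positive coefficients. We prove that recognizing equistable graphs is coNP-complete already for stability number four, and polynomial for stability number at most three. Hence, unless NP = coNP, equistability has no efficiently checkable certificate even when all maximal stable sets are listed. For perfect graphs, in contrast, we prove Orlin's conjecture: a perfect graph is equistable if and only if it is a general partition graph. We show that recognizing general partition graphs is $\Theta_2^p$-complete, even among strongly equistable graphs. Finally, we disprove the 1994 conjecture of Mahadev, Peled and Sun that strongly equistable graphs are closed under substitution.

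## 1. Introduction

Graphs are finite, simple and have at least one vertex. We write $\mathcal S(G)$ for the family of maximal stable sets of $G=(V,E)$, $\alpha(G)$ for the largest size of a stable set, and $\mathbf 1_T$ for the incidence vector of $T$.

A weighting $w:V\to\mathbb R$ is *flat* if $w(S)=1$ for all $S\in\mathcal S(G)$. A clique $K$ is *strong* if it meets every maximal stable set, that is, if $\mathbf 1_K$ is flat. The graph $G$ is

- *equistable* [Pay] if some positive flat weighting gives weight $1$ to no set outside $\mathcal S(G)$;
- *strongly equistable* [MPS] if, for every nonempty $T\subseteq V$ outside $\mathcal S(G)$ and every $\gamma\le1$, some positive flat weighting has $w(T)\ne\gamma$;
- a *general partition graph* if every edge lies in a strong clique (equivalent to the original definition by [MRD]);
- a *triangle graph* if, for every $S\in\mathcal S(G)$, any two adjacent vertices outside $S$ have a common neighbour in $S$.

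Allowing nonnegative weights gives the same classes. It is known [MPS, MM] that

$$\text{general partition}\subseteq\text{strongly equistable}\subseteq\text{equistable}\subseteq\text{triangle}.\tag{1}$$

### Previous results

The central problems of the area have been to recognize equistable graphs and to characterize them combinatorially. Orlin conjectured that they are exactly the general partition graphs (see [MM]). Milanič and Trotignon [MT] disproved this. They listed as open the complexity of recognition, Orlin's conjecture for perfect graphs, and the conjecture of [MPS] that strongly equistable graphs are closed under substitution.

Among perfect graphs, Orlin's conjecture was known for several subclasses. These include chordal graphs [PR], distance-hereditary graphs [KPR], line graphs of bipartite graphs [LM], and complements of line graphs of bipartite graphs [BCM].

Checking whether a *given* weighting witnesses equistability is coNP-complete [MOR]. Recognition is fixed-parameter tractable in the largest allowed integer weight [KMS]. The complexity of recognizing general partition graphs is posed as open in [HMR], both in general and for weakly chordal graphs.

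Recently Tao, Yang and Zang [TYZ] proved that it is coNP-complete to decide whether *every* maximal clique is strong. They do not discuss the classes in (1). However, as we observe in Section 4, their reduction already gives coNP-hardness for all four, so we do not claim unrestricted coNP-hardness as new. That hardness comes from searching exponentially many maximal stable sets, and Orlin's conjecture is true on their instances. It leaves open whether equistability has a good characterization in terms of the maximal stable sets.

### New results

**Theorem A.** *Recognizing equistable graphs is in coNP. It is coNP-complete for triangle graphs with $\alpha\le4$, and solvable in polynomial time for graphs with $\alpha\le3$. The same holds for strongly equistable graphs.*

Orlin's condition has a short certificate, a list of strong cliques, that can be checked in time polynomial in $|V|+|\mathcal S(G)|$. By Theorem A, no condition with this property characterizes equistable graphs unless NP = coNP. In this sense Orlin's conjecture cannot be repaired. For perfect graphs it holds as stated.

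**Theorem B.** *A perfect graph is equistable if and only if it is a general partition graph. Deciding this property is coNP-complete for perfect graphs, and already for weakly chordal graphs.*

Let $\Theta_2^p$ be the class of problems solvable in polynomial time with logarithmically many queries to an NP oracle.

**Theorem C.** *Recognizing general partition graphs is $\Theta_2^p$-complete, even for strongly equistable graphs. In particular, it is in neither NP nor coNP unless NP = coNP.*

**Theorem D.** *There is a strongly equistable graph on 18 vertices in which substituting $K_2$ for one vertex produces a graph that is not equistable.*

Since $K_2$ is strongly equistable, Theorem D refutes the substitution conjecture.

## 2. Tools

A *model* of $G$ consists of a finite set $\Omega$ of *points* and a nonempty *event* $E_v\subseteq\Omega$ for each vertex $v$, such that:

- **(M1)** distinct vertices are adjacent if and only if their events are disjoint;
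- **(M2)** pairwise intersecting events have a common point;
- **(M3)** for every point $\omega$, the events containing $\omega$ have intersection $\{\omega\}$.

Any indexed family of nonempty sets satisfying (M2) and (M3) defines a graph by (M1), and we often identify vertices with their events. This is the classical duality between Helly families and maximal cliques. It extends the use of complements of line graphs of triangle-free graphs in [MT]. Every graph has a model: take $\Omega=\mathcal S(G)$ and $E_v=\{S:v\in S\}$.

**Lemma 1.** *The map $\omega\mapsto S_\omega=\{v:\omega\in E_v\}$ is a bijection from $\Omega$ to $\mathcal S(G)$. A vertex set is a strong clique if and only if its events partition $\Omega$.*

*Proof.* Each $S_\omega$ is stable by (M1). Every stable set lies in some $S_\omega$ by (M2). By (M3), $S_\omega\subseteq S_{\omega'}$ implies $\omega=\omega'$. This proves the first assertion, and the second follows. ∎

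The *mass* of $\lambda:\Omega\to\mathbb R$ is $\lambda(\Omega)=\sum_\omega\lambda(\omega)$. Call $\lambda$ *Boolean* if $\lambda(E_v)\in\{0,1\}$ for all $v$, and in that case put $T_\lambda=\{v:\lambda(E_v)=1\}$. Then

$$\mathbf 1_{T_\lambda}=\sum_\omega\lambda(\omega)\mathbf 1_{S_\omega}.$$

The unit mass $\delta_\omega$ is Boolean, and $T_{\delta_\omega}=S_\omega$. The next lemma collects standard arguments; compare [MPS, BCM].

**Lemma 2.** *Fix a model of $G$.*

1. *$G$ is equistable if and only if it has a positive flat weighting and $T_\lambda\in\mathcal S(G)$ for every Boolean $\lambda$ of mass $1$.*
2. *$G$ is strongly equistable if and only if it has a positive flat weighting and $T_\lambda\in\mathcal S(G)$ for every Boolean $\lambda$ of mass at most $1$ with $T_\lambda\neq\emptyset$.*
3. *An equistable graph with a strong clique is strongly equistable.*
4. *A disjoint union of strongly equistable graphs is strongly equistable.*

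*Proof.* A positive flat weighting is necessary in parts 1 and 2, so suppose one exists. The flat weightings form an affine space $W$, and the positive ones form a nonempty relatively open subset $W^+$. The function $w\mapsto w(T)$ is constant on $W^+$ if and only if $\mathbf 1_T$ lies in the span of the vectors $\mathbf 1_{S_\omega}$. This means that $T=T_\lambda$ for a Boolean $\lambda$, and the constant is then the mass of $\lambda$. Part 2 follows. Part 1 follows because finitely many proper affine subspaces of $W$ cannot cover $W^+$.

For part 3, let $K$ be a strong clique and $w\in W^+$. The mass of a Boolean $\lambda$ equals both $|T_\lambda\cap K|$ and $w(T_\lambda)$. If $T_\lambda\ne\emptyset$, the mass is therefore a positive integer, so the conditions in parts 1 and 2 agree.

For part 4, let $w_i$ be positive flat weightings of $G_i$, for $i=1,2$. Then $(sw_1,(1-s)w_2)$ is a positive flat weighting of the union for $0<s<1$. Suppose a nonempty set $T$ has the same weight $\gamma\le1$ under all such weightings. Then $\gamma>0$, and $w_i(T\cap V(G_i))=\gamma$ for every choice of $w_i$. Hence $T\cap V(G_i)\in\mathcal S(G_i)$ for both $i$, and $T$ is a maximal stable set. ∎

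**Corollary 3.** *Recognizing equistable graphs, and recognizing strongly equistable graphs, are in coNP.*

*Proof.* The equations $w(S)=1$, for $S\in\mathcal S(G)$, are equivalent to a subsystem of at most $|V|+1$ of them. If there is no positive flat weighting, this subsystem certifies it. Otherwise a violation of Lemma 2 is certified by a set $T$ and at most $|V|$ maximal stable sets whose incidence vectors combine to $\mathbf 1_T$ with the required coefficient sum. Both certificates can be checked by linear programming. ∎

We also need an operation that adds intersections of events. Let $\mathcal A$ be a family of stable sets of a graph $H$ that includes all singletons. Let $H\langle\mathcal A\rangle$ be the graph on $\mathcal A$ in which $A$ and $B$ are adjacent when $A\cup B$ is not stable. We identify $v$ with $\{v\}$.

**Lemma 4.** *Given a model of $H$, the events $E_A=\bigcap_{v\in A}E_v$, with $E_\emptyset=\Omega$, form a model of $H\langle\mathcal A\rangle$ on the same points.*

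*Proof.* A set of vertices of $H$ is stable exactly when its events have a common point. This gives (M1). If the pairwise unions of some members of $\mathcal A$ are stable, then so is their whole union, which gives (M2). Property (M3) is inherited. ∎

## 3. Proof of Theorem A

Membership in coNP is Corollary 3.

### 3.1. Hardness for $\alpha\le4$

We reduce from 2-colourability of 3-uniform hypergraphs, which is NP-complete [Lo2]. An instance consists of $m\geq1$ triples in $[n]=\{1,\dots,n\}$. The question is whether some $x\in\{0,1\}^n$ has $x_i+x_j+x_k\in\{1,2\}$ for every triple $\{i,j,k\}$.

**Construction.** List the following linear forms in the variables $y,x_0,x_1,\dots,x_n$:

- $y$, once;
- $y-x_0$, twice;
- $x_j$ and $x_0-x_j$, twice each, for every $j\in[n]$;
- $x_i+x_j+x_k-x_0$, once for every triple $\{i,j,k\}$.

Index the list as $(f_t)_{t\in\mathbb Z_L}$, where $L=3+4n+m$.

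The points are $p$ together with $a_{j,t}$ and $b_{j,t}$ for $0\le j\le n$ and $t\in\mathbb Z_L$. The points with first index $j$ form *ring $j$*. There are two kinds of events.

- The *ring events* are the pairs $\{a_{j,t},b_{j,s}\}$ with $s\in\{t-1,t,t+1\}$. On each ring they form a connected cubic bipartite graph.
- For each $t$, the *constraint event* $F_t$ contains $p$ if $y$ occurs in $f_t$. It contains $a_{j,t}$ if $x_j$ has coefficient $+1$ in $f_t$, and $b_{j,t}$ if $x_j$ has coefficient $-1$. It has no other points.

Let $G$ be the graph defined by (M1). It is constructible in polynomial time.

**Claim 1.** *The events form a model, $\alpha(G)\le4$, and $G$ is a triangle graph with a strong clique.*

A constraint event has at most one point in each ring, and two constraint events can meet only in $p$. Thus two events share at most one point. Every point lies in three or four events, so (M3) holds.

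For (M2), consider a pairwise intersecting family of at least two events. If it has no ring event, all its members contain $p$. If it has only ring events, they are pairwise intersecting edges of a bipartite graph and so share a point.

Suppose it has both kinds. Its ring events lie in one ring, and each of them contains the unique point in that ring of each constraint event of the family. Two constraint events in the family would have to be $\{p,b_{0,s}\}$ and $\{p,b_{0,t}\}$, but no ring event contains two $b$-points. So there is just one constraint event, and its point in the ring is common to the family. This proves (M2), and Lemma 1 gives $\alpha(G)\le4$.

An event avoiding a point $\omega$ meets at most one event through $\omega$. Otherwise the three events would have a common point by (M2), and this point could only be $\omega$. Since $\omega$ lies in at least three events, any two events avoiding $\omega$ are both disjoint from some event through $\omega$. Thus $G$ is a triangle graph.

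Finally, $\{p\}$ and the pairs $\{a_{j,t},b_{j,t}\}$ partition the points. They form a strong clique, which we call $K$.

**Claim 2.** *$G$ has a positive flat weighting.*

Let $d_j$ be the number of triples containing $j$, and let $\varepsilon>0$ be small. Give the constraint events the following weights, splitting the weight equally between the two copies of a repeated form.

| Form | Total weight |
|---|---|
| $x_i+x_j+x_k-x_0$ | $\varepsilon$ |
| $x_j$, for $j\in[n]$ | $\varepsilon$ |
| $x_0-x_j$ | $(d_j+1)\varepsilon$ |
| $y-x_0$ | $(n+2m)\varepsilon$ |
| $y$ | $1-(n+2m)\varepsilon$ |

Since $\sum_jd_j=3m$, we have $\sum_t w(F_t)f_t=y$ identically. So the events through $p$ have total weight $1$. Moreover, in each ring the constraint events put equal total weight on the $a$-points and on the $b$-points.

The weight still needed at each ring point is $1-O(\varepsilon)$, and these demands have equal sums on the two sides of the ring. The image of the vertex–edge incidence matrix of a connected bipartite graph consists exactly of the vectors with equal sums on the two sides. Hence the demands can be met by giving the ring events weights $1/3+O(\varepsilon)$. For small $\varepsilon$ all weights are positive.

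**Claim 3.** *If the hypergraph is 2-colourable, then $G$ is not equistable.*

Take a colouring $x_1,\dots,x_n$ and set $y=x_0=1$. Define

$$\lambda(p)=1,\qquad \lambda(a_{j,t})=x_j,\qquad\lambda(b_{j,t})=-x_j.$$

The mass is $1$, every ring event has value $0$, and $\lambda(F_t)=f_t(y,x)\in\{0,1\}$. So $\lambda$ is Boolean. The set $T_\lambda$ contains the event $\{p\}$, and also an event belonging to one of the forms $x_1$ and $x_0-x_1$. These two events are disjoint, so $T_\lambda$ is not stable. Apply Lemma 2(1).

**Claim 4.** *If the hypergraph is not 2-colourable, then $G$ is strongly equistable.*

By Claims 1 and 2 and Lemma 2, it suffices to show that every Boolean $\lambda$ of mass $1$ is some $\delta_\omega$.

Exactly one member of $K$ has value $1$ under $\lambda$. Call $(j,t)$ *tight* if $\lambda(a_{j,t})+\lambda(b_{j,t})=0$. At most one pair $(j,t)$ is not tight.

If $(j,t)$ and $(j,t+1)$ are both tight, then

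$$\lambda(a_{j,t})-\lambda(a_{j,t+1})=\lambda(\{a_{j,t},b_{j,t+1}\})\ge0,$$

and symmetrically the opposite difference is nonnegative. A cycle remains connected when one vertex is deleted. So for each $j$ there is a real number $x_j$ with $\lambda(a_{j,t})=x_j=-\lambda(b_{j,t})$ at every tight $(j,t)$.

If $(j,t)$ is not tight, then $\lambda(p)=0$, and the two numbers

$$\lambda(a_{j,t})-x_j=\lambda(\{a_{j,t},b_{j,t+1}\}),\qquad \lambda(b_{j,t})+x_j=\lambda(\{a_{j,t+1},b_{j,t}\})$$

lie in $\{0,1\}$ and sum to $1$. If all pairs are tight, then $\lambda(p)=1$. In either case there is a point $\omega$ such that

$$\lambda=\mu+\delta_\omega,\qquad\text{where }\ \mu(p)=0,\quad\mu(a_{j,t})=x_j,\quad\mu(b_{j,t})=-x_j\ \text{ for all }j,t.$$

It remains to show that all $x_j$ vanish.

Suppose $\omega\ne p$. Then $\omega$ lies in at most one constraint event, so each repeated form has a copy whose event avoids $\omega$. Evaluating $\lambda$ on these events gives $-x_0\ge0$, $x_0-x_j\ge0$ and $x_j\ge0$ for $j\in[n]$. Hence $x_0=\dots=x_n=0$.

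Suppose $\omega=p$. Then $f_t(1,x)=\lambda(F_t)\in\{0,1\}$ for every $t$. In particular all $x_j$ lie in $\{0,1\}$, and $x_j\le x_0$. If $x_0=1$, the forms of the triples show that $x_1,\dots,x_n$ is a 2-colouring, which is excluded. So again all $x_j$ vanish.

Claims 1, 3 and 4 prove the hardness statement for both classes.

### 3.2. An algorithm for $\alpha\le3$

List the maximal stable sets and test whether $G$ is a triangle graph. If it is not, reject, by (1). Otherwise we show that $G$ has a flat weighting with all weights at least $1/3$.

Work in the complement $H$ of $G$, which contains no $K_4$. It has the following property.

> $(*)$ If $\{e,f\}$ is a maximal clique of $H$, $x\in N_H(e)\setminus\{f\}$ and $y\in N_H(f)\setminus\{e\}$, then $xy\in E(H)$.

Indeed, $x\ne y$ by maximality. If $xy$ were an edge of $G$, its ends would have no common $G$-neighbour in the maximal stable set $\{e,f\}$.

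Call a vertex *triangular* if it lies in a triangle of $H$. Assign weight $1/3$ to triangular vertices, $2/3$ to other vertices having a triangular neighbour in $H$, $1$ to isolated vertices of $H$, and $1/2$ to the rest. Maximal cliques of $H$ of size one or three have weight $1$. Consider a maximal clique $\{e,f\}$.

- Both vertices cannot be triangular. Triangles $exx'$ and $fyy'$ would give a $K_4$ on $x,x',y,y'$ by $(*)$.
- If exactly one is triangular, the weight is $1/3+2/3$.
- Suppose neither is triangular. If $e$ had a neighbour $x$ in a triangle $xyy'$, then $\{e,x\}$ would be a maximal clique, and $(*)$ would make $fyy'$ a triangle. So $e$ has no triangular neighbour, and likewise $f$. The weight is $1/2+1/2$.

This weighting $w$ is therefore flat. Every set $T_\lambda$ in Lemma 2(1) or 2(2) has $w(T_\lambda)\le1$, so it has at most three vertices. It remains to check, for each nonempty $T\notin\mathcal S(G)$ with $|T|\le3$, whether $\mathbf 1_T$ is a combination of the vectors $\mathbf 1_S$ with coefficient sum $1$ (respectively, at most $1$). This takes polynomial time. ∎

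## 4. Proof of Theorem B

### 4.1. Orlin's conjecture for perfect graphs

We use the following form of Lovász's replication theorem [Lo1]. *If $G$ is perfect, $c\in\mathbb Z_{\ge0}^V$, and $q$ is a positive integer with $c(K)\le q$ for every clique $K$, then there are $q$ stable sets, not necessarily distinct, that cover each vertex $v$ at least $c(v)$ times.*

**Lemma 5.** *Let $G$ be perfect, and let $U$ be a nonempty vertex set contained in no strong clique. Then there is an integer vector $t\ge\mathbf 1_U$ with $\langle t,w\rangle=|U|-1$ for every flat weighting $w$.*

*Proof.* Let $N=|\mathcal S(G)|$ and $d=\sum_{S\in\mathcal S(G)}\mathbf 1_S$. A strong clique $K$ has $d(K)=N$ and $|K\cap U|\le|U|-1$. Any other clique has $d(K)\le N-1$. Thus $c=d+\mathbf 1_U$ gives every clique weight at most $q=N+|U|-1$.

Take $q$ stable sets covering $c$, and extend them to maximal stable sets $S_1,\dots,S_q$. Then $t=\sum_i\mathbf 1_{S_i}-d$ satisfies $t\ge\mathbf 1_U$, and $\langle t,w\rangle=q-N$ for every flat $w$. ∎

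Let $G$ be perfect and equistable, as witnessed by a positive weighting $w$. If a vertex $v$ lay in no strong clique, Lemma 5 would give $t\ge\mathbf 1_{\{v\}}$ with $\langle t,w\rangle=0$, which is impossible. So every vertex lies in a strong clique.

Suppose an edge $uv$ lies in no strong clique, and take $t$ from Lemma 5 for $U=\{u,v\}$. For every strong clique $K$, the weighting $\mathbf 1_K$ is flat, so $t(K)=1$. The strong cliques cover $V$, and $t$ is a nonnegative integer vector. Hence $t=\mathbf 1_T$ for some set $T$. Now $w(T)=1$, although $T$ contains the edge $uv$. This contradiction shows that $G$ is a general partition graph. The converse is part of (1).

By Corollary 3, recognizing general partition graphs among perfect graphs is therefore in coNP.

### 4.2. Hardness for weakly chordal graphs

A graph is *weakly chordal* if neither it nor its complement has an induced cycle of length at least five. Such graphs are perfect [Hay].

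Let $\phi$ be a 3-CNF formula with three distinct variables in each clause. The standard graph $H_\phi$ of Chvátal–Slater and Sankaranarayana–Stewart (see [HMR]) has a vertex for each literal and each clause. Opposite literals are adjacent, the clauses form a clique $C$, and each clause is adjacent to its literals.

Each maximal stable set of $H_\phi$ contains exactly one literal of each variable. It avoids $C$ exactly when this assignment satisfies $\phi$. Thus every pair $\{\ell,\bar\ell\}$ is a strong clique, and

$$C\text{ is strong}\iff\phi\text{ is unsatisfiable}.\tag{2}$$

Let $D=H_\phi\langle\mathcal A\rangle$, where $\mathcal A$ consists of the singletons and the pairs $\{c,\ell\}$ such that $c$ is a clause not involving the variable of $\ell$. This is the graph of Tao, Yang and Zang [TYZ], in our notation. By adding a clause on new variables, we may assume that some two clauses $c,c'$ share no literal.

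**If $\phi$ is satisfiable, $D$ is not a triangle graph.** By Lemmas 1 and 4, the true literals of a satisfying assignment form a maximal stable set of $D$. It contains no common neighbour of $c$ and $c'$.

**If $\phi$ is unsatisfiable, $D$ is a general partition graph.** This follows from [TYZ], and we include the short argument. The events $E_c$ partition $\Omega$. For each literal $\ell$, a second partition consists of $E_\ell$, the events $E_c$ with $\ell\in c$, and the events $E_{\{c,\bar\ell\}}$ with $c$ not involving the variable of $\ell$. In these partitions, each part $E_c$ may be split according to any one variable outside $c$. The resulting strong cliques, together with the cliques $\{\ell,\bar\ell\}$, cover all edges.

**The graph $D$ is weakly chordal.** Let $\Lambda$ be the set of literal vertices. The *block* of a clause $c$ is $\{A\in\mathcal A:c\in A\}$. By construction:

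- (i) $\Lambda$ and each block induce graphs of maximum degree at most one, and distinct blocks are completely joined.
- (ii) A literal is adjacent to all vertices of a block or to at most one.
- (iii) If $\ell$ and $\bar\ell$ have neighbours $a$ and $b$, respectively, in the same block, then $a$ and $b$ are adjacent.

By (i), neither $D[\Lambda]$ nor $D-\Lambda$ contains an induced four-vertex path, and the same holds for their complements. So an induced cycle $Q$ of length at least five, in $D$ or in $\overline D$, meets $\Lambda$, and $Y=Q\setminus\Lambda$ is nonempty.

Suppose $Q$ lies in $D$. If $Y$ meets two blocks, then by (i) it induces a path on at most three vertices. So $Q$ is a 5-cycle consisting of this path and two opposite literals. The ends of the path are nonadjacent and hence lie in one block, contradicting (iii).

Thus $Y$ lies in one block. Two consecutive literals on $Q$ would force $|Q|=4$ by (iii). So each literal on $Q$ has two neighbours in $Y$, and by (ii) is adjacent to all of $Y$. Then $|Y|=2$ and $|Q|\le4$, a contradiction.

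Now suppose $Q$ lies in $\overline D$, and take adjacency in $\overline D$. Since the 5-cycle is self-complementary, we may assume $|Q|\ge6$. By (i), each component of $Y$ is a path on at most three vertices within one block. By (ii), a literal adjacent to an end of such a path has at most one non-neighbour on it. A component with three vertices would therefore give $|Q|=4$, so every component has at most two.

By (i), $Q\cap\Lambda$ is a path on at most three vertices or a nonadjacent pair $\{\ell,\bar\ell\}$. The first case gives $|Q|\le5$. In the second case $Q$ contains an induced path $\ell,a,b,\bar\ell$ with $a,b$ in one block. In $D$ this contradicts (iii).

Thus $D$ is weakly chordal. By (1), it is equistable exactly when $\phi$ is unsatisfiable. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

### 5.1. Membership

Let $r\le|V|+1$ be the dimension of the span of the vectors $(\mathbf 1_S,1)$, for $S\in\mathcal S(G)$. The statement "$r\ge k$" is in NP, so binary search finds $r$ with $O(\log|V|)$ queries.

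A clique $K$ is strong if and only if $(\mathbf 1_K,-1)$ is orthogonal to this span. One more NP query therefore decides the problem: are there $r$ maximal stable sets with linearly independent vectors $(\mathbf 1_S,1)$ and, for each edge, a clique that contains the edge and meets all $r$ sets?

### 5.2. Two constructions

Write $H^{(2)}=H\langle\mathcal A\rangle$, where $\mathcal A$ consists of all stable sets of size at most two. The empty set is an isolated vertex of $H^{(2)}$.

**Lemma 6.** *If every vertex of $H$ lies in a strong clique, then $H^{(2)}$ is a general partition graph.*

*Proof.* Choose a strong clique $K_v\ni v$ for each vertex $v$ of $H$. Let $A,B$ be adjacent in $H^{(2)}$, and choose adjacent $a\in A$ and $b\in B$. Then $\Omega$ is partitioned by $E_a$, $E_b$ and the nonempty sets $E_u\cap E_v$ with $u\in K_a\setminus\{a\}$ and $v\in K_b\setminus\{b\}$.

If $A=\{a,a'\}$ has two elements, split $E_a$ into the nonempty sets $E_a\cap E_u$ with $u\in K_{a'}$. Treat $B$ in the same way. All parts are events of $H^{(2)}$, and $E_A,E_B$ are among them. Apply Lemmas 1 and 4. ∎

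Next let $H$ be a general partition graph with an isolated vertex $o$, and let $Z\subseteq V(H)$. We write subsets of $\{1,2,3\}$ as strings. Define $\Gamma(H,Z)$ to have the vertices

$$(I,h)\quad\text{for }I\in\{1,\,3,\,12,\,23,\,123\},\ h\in V(H),\qquad\text{and}\qquad(2,z)\quad\text{for }z\in Z.$$

Two vertices $(I,h)$ and $(I',h')$ are adjacent if $I\cap I'=\emptyset$ or $hh'\in E(H)$.

**Lemma 7.** *Let $\Gamma=\Gamma(H,Z)$.*

1. *$\Gamma$ is a general partition graph if and only if $Z$ contains a strong clique of $H$.*
2. *If $Z$ meets every maximal stable set of $H$, then $\Gamma$ is strongly equistable.*

*Proof.* Fix a model of $H$, and note that $E_o=\Omega$. The events $I\times E_h$ form a model of $\Gamma$ on $\{1,2,3\}\times\Omega$. Indeed, the sets $I$ are intervals, so (M2) holds in each coordinate. The intervals $1,3,12,23$ and (M3) for $H$ give (M3).

Every vertex $h$ of $H$ lies in a strong clique $K_h$, since an isolated vertex is itself a strong clique. For any vertex $(I,h)$ of $\Gamma$, the event of $(123,h)$ can be split into events of $\Gamma$ that include that of $(I,h)$. To do so, use the trivial partition, $1|23$ or $12|3$, and use $1|2|3$ only when $I=2$. Splitting the strong clique $\{123\}\times K_h$ in this way shows that every vertex of $\Gamma$ lies in a strong clique.

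*Part 1.* Suppose a strong clique contains the edge between $(1,o)$ and $(3,o)$. Its other events partition $\{2\}\times\Omega$. They must be of the form $(2,z)$, so $Z$ contains a strong clique of $H$.

Conversely, let $K_0\subseteq Z$ be a strong clique, and consider an edge between $(I,h)$ and $(I',h')$. If $hh'\in E(H)$, take a strong clique $K$ of $H$ containing $h$ and $h'$, and split $\{123\}\times K$ at $h$ and at $h'$ as above. Otherwise $I\cap I'=\emptyset$, and up to symmetry there are three cases.

- If $(I,I')=(1,23)$, use $(\{1\}\times K_h)\cup(\{23\}\times K_{h'})$.
- If $(I,I')=(1,2)$, use the same clique, with $(23,h')$ split into $(2,h')$ and $(3,h')$.
- If $(I,I')=(1,3)$, use $(\{1\}\times K_h)\cup(\{2\}\times K_0)\cup(\{3\}\times K_{h'})$.

*Part 2.* The average of the incidence vectors of all strong cliques of $\Gamma$ is a positive flat weighting. By Lemma 2, it suffices to show that $T_\lambda$ is a maximal stable set for each Boolean $\lambda$ of mass $1$. Put

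$$m_i(h)=\lambda(\{i\}\times E_h),\qquad m(h)=(m_1(h),m_2(h),m_3(h)),\qquad S=\{h:(123,h)\in T_\lambda\}.$$

The set $S$ meets every strong clique of $H$ exactly once. As these cliques cover all edges and all vertices of $H$, the set $S$ is a maximal stable set, say $S=S_\omega$.

Let $h\notin S$. The numbers $m_1(h)$ and $m_2(h)+m_3(h)$ are nonnegative and sum to zero, so both vanish. Symmetrically $m_3(h)=0$. Hence $m(h)=0$.

Let $h\in S$. Summing $m$ over $K_h$, whose other vertices lie outside $S$, gives $m(h)=m(o)$.

Finally choose $z\in Z\cap S$. The three entries of $m(z)$ are values of $\lambda$ on events, and they sum to $1$. So $m(o)=m(z)$ is the $i$-th unit vector for some $i$. Therefore $T_\lambda$ consists of the vertices $(I,h)$ with $i\in I$ and $h\in S$. This is the maximal stable set $S_{(i,\omega)}$. ∎

### 5.3. The reduction

**Lemma 8.** *Given 3-CNF formulas $\phi$ and $\psi$, one can construct in polynomial time a strongly equistable graph $G(\phi,\psi)$ that is a general partition graph if and only if $\phi$ is unsatisfiable or $\psi$ is satisfiable.*

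*Proof.* We build graphs $H_1,H_2$ in which every vertex lies in a strong clique, together with vertex sets $Z_1,Z_2$.

*The graph $H_1$.* Let $H_1=H_\phi\langle\mathcal A\rangle$, where $\mathcal A$ consists of all nonempty stable sets containing at most three literals. These sets have at most four elements. Let $Z_1=C$. By (2) and Lemma 4, $Z_1$ contains a strong clique if and only if $\phi$ is unsatisfiable.

We check that every $A\in\mathcal A$ lies in a strong clique, whether or not $\phi$ is satisfiable. If $A$ consists of literals, use all assignments to its variables.

Otherwise $A=\{c\}\cup R$, where $c$ is a clause and $R$ is a set of literals. Let $R_c$ consist of the negations of the three literals of $c$. A maximal stable set of $H_\phi$ containing $R_c$ contains exactly one clause, since if it contained none, $c$ could be added. Hence $\Omega$ is partitioned by the events of

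- the seven assignments to the variables of $c$ other than $R_c$, and
- the stable sets of the form $R_c\cup\{c'\}$ with $c'\in C$.

One part is $E_{R_c\cup\{c\}}=E_c$. Split it into the events of the stable sets $\{c\}\cup R'$, where $R'$ ranges over the assignments to the variables of $R$. This gives a strong clique containing $A$.

*The graph $H_2$.* Reduce $\psi$ to an instance $(U,\mathcal F)$ of the NP-complete problem Exact Cover [GJ], which asks whether a subfamily of $\mathcal F$ partitions $U$. We may assume that the members of $\mathcal F$ are nonempty and cover $U$.

Take as points the elements of $U$, and two new points $u'_F,u''_F$ for each incidence $u\in F\in\mathcal F$. Let $Z_2$ consist of the events

$$\widehat F=\{u'_F:u\in F\},\qquad\{u'_F,u''_F\},\qquad\{u''_F,u\}.$$

For an event of either of the first two types, the other members of $Z_2$ that meet it are pairwise disjoint. So three or more pairwise intersecting members of $Z_2$ are all of the third type, with the same $u$. Thus (M2) holds.

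Add all singletons as further events, not belonging to $Z_2$. This preserves (M2) and ensures (M3). Let $H_2$ be the resulting graph. Every event extends to a partition by singletons, so every vertex lies in a strong clique.

In a partition using only $Z_2$, and for $u\in F$, the event $\widehat F$ is used exactly when $\{u'_F,u''_F\}$ is not, and this holds exactly when $\{u''_F,u\}$ is used. Such partitions therefore correspond to exact covers. So $Z_2$ contains a strong clique if and only if $\psi$ is satisfiable. Also, the events of $Z_2$ cover all points, so $Z_2$ meets every maximal stable set of $H_2$.

*Combining the two.* The strong cliques of the disjoint union $H_1+H_2$ are those of $H_1$ and those of $H_2$. By Lemma 6, $H=(H_1+H_2)^{(2)}$ is a general partition graph with an isolated vertex.

Put $Z=Z_1\cup Z_2$. By Lemmas 1 and 4, $Z$ meets every maximal stable set of $H$. By the same lemmas, $Z$ contains a strong clique of $H$ if and only if some $Z_i$ contains a strong clique of $H_i$. By Lemma 7, $G(\phi,\psi)=\Gamma(H,Z)$ is as required. ∎

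We apply Wagner's criterion [Wag]: *a problem is $\Theta_2^p$-hard if there is a polynomial-time map that takes any list of 3-CNF formulas $\phi_1,\dots,\phi_{2k}$, in which the satisfiable formulas form an initial segment, to a yes-instance exactly when the number of satisfiable formulas is odd.*

Given such a list, let $G$ be the disjoint union of the graphs $G(\phi_{2i-1},\phi_{2i})$ for $1\le i\le k$. By Lemma 2(4), $G$ is strongly equistable. It fails to be a general partition graph if and only if, for some $i$, the formula $\phi_{2i-1}$ is satisfiable and $\phi_{2i}$ is not. This happens exactly when the number of satisfiable formulas is odd. Since $\Theta_2^p$ is closed under complement, Theorem C follows. ∎

## 6. Proof of Theorem D

Take nine points: the five points of $P=\{a_1,a_2,c_1,c_2,d\}$, and four points $b_{ij}$ with $i,j\in\{1,2\}$. Take the following 18 events, with the indicated weights.

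| Events | Number | Weight of each |
|---|---|---|
| $\{b_{ij},a_i\}$ and $\{b_{ij},c_j\}$ | 8 | $2/5$ |
| $\{b_{ij},d\}$ | 4 | $1/5$ |
| $\{c_1\},\{c_2\},\{d\}$ | 3 | $1/5$ |
| $\{a_1\},\{a_2\}$ and $e=\{a_1,a_2\}$ | 3 | $1/10$ |

The two-point events form a triangle-free graph of minimum degree at least two, so (M2) and (M3) hold. Let $G$ be the resulting graph. The weights sum to $1$ at every point, so they form a positive flat weighting.

**$G$ is strongly equistable.** Let $\lambda$ be Boolean, of mass at most $1$, with $T_\lambda\ne\emptyset$. The singleton events show that $\lambda$ takes values in $\{0,1\}$ on $P$. Hence $\lambda(b_{ij})\in\{-1,0,1\}$, and $\lambda(b_{ij})=-1$ forces

$$\lambda(a_i)=\lambda(c_j)=\lambda(d)=1.$$

Since $\lambda(e)\le1$, all points $b_{ij}$ of value $-1$ have the same index $i$, and therefore distinct indices $j$. If there are $r\ge1$ such points, then at least $r+2$ points of $P$ have value $1$. The mass is then at least $2$, a contradiction.

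So $\lambda$ is nonnegative, integral and nonzero, with mass at most $1$. It follows that $\lambda=\delta_\omega$ for some $\omega$. By Lemma 2(2), $G$ is strongly equistable.

**Substitution destroys equistability.** Substitute $K_2$ for $e$; that is, add a vertex $e'$ adjacent to $e$ and to all neighbours of $e$. The maximal stable sets of the new graph are those of $G$, together with those obtained from them by replacing $e$ with $e'$. So every flat weighting $w$ of the new graph has $w(e)=w(e')$ and restricts to a flat weighting of $G$.

Add the equations $w(S_\omega)=1$ over the five points of $P$, and subtract those for the four points $b_{ij}$. This gives

$$1=2w(e)+\sum_{x\in P}w(\{x\})=w(e)+w(e')+\sum_{x\in P}w(\{x\}).$$

Thus a set containing the edge $ee'$ has weight $1$ under every flat weighting, and the new graph is not equistable. ∎
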